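\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\geq\geqslant
\let\leq\leqslant

\title{Shortcuts for the Circle: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, de Berg, Cheong, Gudmundsson, and Levcopoulos determined the smallest
diameter that the unit circle can have after $k\leq 7$ chords are added as
shortcuts. They found that a seventh shortcut brings no improvement over six.
Most of their proof deals with paths that combine several shortcuts.

We give a short, self-contained proof. We contract a small arc under each
short shortcut, and what remains is the problem of covering a slightly smaller
circle by intervals. A single count then settles all $k\leq 5$ and identifies
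the optimal configurations. The same covering and a pigeonhole argument settle
six and seven shortcuts.
\end{abstract}

\section{Introduction}

How much can a few extra edges reduce the diameter of a network? For the
$n$-vertex cycle and edges of unit length, Chung and Garey~\cite{cg} answered
this question up to an additive constant. In the geometric version, a new edge
costs its Euclidean length, and points in the interior of edges count towards
the diameter. De Carufel et al.~\cite{dgms} showed that in this setting one
shortcut never helps a cycle, while two help every non-degenerate cycle. Ahn
et al.~\cite{ahn} recently studied connections of length zero, using
identifications of points that shorten a metric graph without increasing
distances.

We consider the problem of Bae et al.~\cite{bae}. Let $C$ be the unit circle,
and let $d$ denote distance along~$C$. A \emph{shortcut} is a chord of~$C$.
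Given a finite set $S$ of shortcuts, a path may follow $C$ and may traverse
shortcuts of~$S$ from end to end. We write $\diam(S)$ for the largest
shortest-path distance between two points of~$C$, and $\diam(k)$ for the
infimum of $\diam(S)$ over all sets of $k$ shortcuts. The function $\diam(k)$
is non-increasing and lies between $2$ and~$\pi$.

We give a new proof of the main result of~\cite{bae}, the exact solution for
$k\leq 7$:
\begin{itemize}
\item We have $\diam(1)=\pi$. For $2\leq k\leq 5$, the value $\diam(k)$ is the
  one in Table~\ref{tab:opt}, and all optimal sets are determined
  (Theorem~\ref{thm:five}).
\item We have $\diam(6)=\diam(7)=\pi/2+1$ (Theorem~\ref{thm:seven}).
\end{itemize}
For completeness we also derive their two other results, $\diam(8)<\diam(7)$
and $\diam(k)=2+\Theta(k^{-2/3})$, essentially by their arguments.

The original proof covers a strip of point pairs by rectangles. To exclude
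combinations of shortcuts, it treats $k=2$, $k=3$, $k\in\{4,5,6\}$, and $k=7$
separately, using umbras, deep umbras, Karamata's inequality, and area
estimates. We replace these tools by one contraction argument
(Lemma~\ref{lem:contract}). Bae et al.\ discard a short shortcut by raising
the target diameter by the full amount that the shortcut saves. We shrink the
circle instead and keep the target. This halves the loss, which is then
smaller than the gaps between the optimal values for $k\leq 5$.

Several ingredients are taken from~\cite{bae}, whose arXiv numbering we use.
The function $\delta$ below and all constructions are theirs.
Lemma~\ref{lem:window} is a form of their rectangle lemma (Lemma~5), with a
shorter proof. Our counts of interval lengths correspond to their counts along
the boundary and the middle line of the strip, and
Section~\ref{sec:pigeon} is a discrete version of the end of their
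Section~4.2.1. We assume none of their results. The only numerical inputs are
Table~\ref{tab:opt} and the eight values of $\delta$ in
Appendix~\ref{sec:calc}.

\section{The window and the load of a shortcut}

We identify points of $C$ with their polar angles. A shortcut $s$
\emph{spans} the shorter arc between its endpoints; if $|s|=2$, we fix one of
the two semicircles. The midpoint of this arc is the \emph{center} of~$s$. The
arc has length $\alpha(s)=|s|+2\delta(s)$, where $\delta(s)=\delta(|s|)$ and
\[
\delta(a):=\arcsin(a/2)-a/2 .
\]
The function $\delta$ increases strictly from $\delta(0)=0$ to
$\delta(2)=\pi/2-1$. Note that a shortest path uses each shortcut at most
once.

Fix a target diameter $D\in[2,\pi)$ and put $t:=\pi-D$. The \emph{width} of
$s$ is $w(s):=D-|s|$. Its \emph{window} $W(s)$ is the closed arc of length
$w(s)$ whose midpoint is the center of~$s$. Windows describe which pairs of
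points a shortcut helps. We state this for an arbitrary circle.

\begin{lemma}\label{lem:window}
Let $\Gamma$ be a circle of length $2\rho>2D$ with arc metric $d_\Gamma$, and
let $0\leq a\leq D$. Let $u,v$ be the ends of an arc of length
$\beta\leq\rho$, and let $W$ be the closed arc of length $D-a$ with the same
midpoint. For $p,q\in\Gamma$ with $d_\Gamma(p,q)>D$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $d_\Gamma(p,u)+a+d_\Gamma(v,q)\leq D$, possibly after exchanging
  $p$ and $q$;
\item[(ii)] one of the two arcs between $p$ and $q$ has its midpoint in $W$,
  and its length differs from $\beta$ by at most $D-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=\mathbb{R}/2\rho\mathbb{Z}$ with $u=-\beta/2$ and $v=\beta/2$.
The inequality in~(i) says that $p$ and $q$ have real representatives with
$|p+\beta/2|+|q-\beta/2|\leq D-a$. Since $|x|+|y|=\max(|x+y|,|y-x|)$, this is
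the same as
\[
|p+q|\leq D-a \qquad\text{and}\qquad |q-p-\beta|\leq D-a .
\]
The second condition gives $-D\leq q-p<2\rho$, and then $d_\Gamma(p,q)>D$
forces $q-p>D$. So the two conditions say exactly that $[p,q]$ is an arc as
in~(ii).
\end{proof}

We say that $s$ \emph{serves} an arc of $C$ if the midpoint of the arc lies in
$W(s)$ and its length differs from $\alpha(s)$ by at most~$w(s)$. Such an arc
has length at most $D+2\delta(s)$. By Lemma~\ref{lem:window}, two points with
$d(p,q)>D$ are joined by a path of length at most $D$ whose only shortcut is
$s$ if and only if $s$ serves one of the two arcs between them.

\begin{corollary}\label{cor:upper}
Let $|s|+\delta(s)\leq D$ for all $s\in S$. Suppose that for every pair of
antipodal points of $C$, either one of them lies in a window $W(s)$ with
$\delta(s)\geq t$, or they lie in windows $W(s)$ and $W(s')$, respectively,
with $\delta(s)+\delta(s')\geq t$. Then $\diam(S)\leq D$.
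\end{corollary}
\begin{proof}
We have $\alpha(s)-w(s)\leq D$, so $s$ serves every arc with midpoint in
$W(s)$ and length in $[D,D+2\delta(s)]$. If $d(p,q)>D$, the two arcs between
$p$ and $q$ have antipodal midpoints, are longer than $D$, and have total
length $2D+2t$. In either case one of them is served.
\end{proof}

All our lower bounds for $k\leq 7$ start from the following converse. We
choose a subset $L\subseteq S$ of shortcuts to keep, and set
\[
\Delta:=\sum_{s\in S\setminus L}\delta(s),\qquad
\rho:=\pi-\Delta,\qquad \tau:=t-\Delta=\rho-D .
\]
We call $L$ \emph{admissible} if $\tau>0$ and no path of length at most $D$
between points with $d(p,q)>D$ uses two shortcuts of~$L$. A shortcut $s\in L$
is \emph{strong} if $\delta(s)\geq\tau$, and \emph{weak} otherwise.

\begin{lemma}\label{lem:contract}
Let $\diam(S)\leq D$ and let $L$ be admissible. Then each $s\in L$ can be
assigned an interval of length $w(s)$ on a circle of length $\rho$, such that
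every point of this circle is covered by a strong shortcut, or by two distinct
weak shortcuts $s,s'$ with $\delta(s)+\delta(s')\geq\tau$. If $L=S$, the
intervals are the windows taken modulo~$\pi$.
\end{lemma}
\begin{proof}
For each $s\in S\setminus L$, mark a piece of length $2\delta(s)$ in the arc
spanned by~$s$. If pieces overlap, mark further arcs until the marked set has
length exactly~$2\Delta$. Contracting each marked arc to a point turns $C$
into a circle $\Gamma$ of length~$2\rho$. The contraction does not increase
distances along the circle, and it brings the ends of each $s\in S\setminus L$
within distance $\alpha(s)-2\delta(s)=|s|$ of each other. Hence \emph{a path
that avoids $L$ is at least as long as the distance in $\Gamma$ between the
images of its ends.}

For $s\in L$, the images of the ends of $s$ bound an arc of $\Gamma$ of length
$\beta\leq\min(\rho,\alpha(s))$. Let $W'(s)$ be the closed arc of length
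$w(s)$ with the same midpoint. For $\theta\in\Gamma$, let $h(\theta)$ be the
largest $\delta(s)$ with $\theta\in W'(s)$, or zero if there is no such~$s$.
We claim that
\begin{equation}\label{eq:h}
h(\theta)+h(\theta+\rho)\geq\tau\qquad\text{for all }\theta\in\Gamma .
\end{equation}
If not, then since $2\rho=2D+2\tau$, we can split $\Gamma$ into two arcs with
midpoints $\theta$ and $\theta+\rho$ that are longer than $D+2h(\theta)$ and
$D+2h(\theta+\rho)$, respectively. Let $p,q\in C$ be preimages of the two
splitting points. Their distance exceeds $D$ in $\Gamma$, and hence also
in~$C$. A shortest path between them therefore uses exactly one shortcut
$s\in L$. The parts before and after $s$ avoid $L$, so
Lemma~\ref{lem:window}(i) holds in $\Gamma$ with $a=|s|$. Thus one of our two
arcs has its midpoint in $W'(s)$ and length at most
$\beta+w(s)\leq D+2\delta(s)$, contrary to the choice of the arcs.

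Now identify antipodal points of $\Gamma$. As $w(s)<\rho$, no $W'(s)$ contains
an antipodal pair, so each $W'(s)$ becomes an interval of length $w(s)$. The
lemma follows from~\eqref{eq:h}.
\end{proof}

The \emph{load} of $s\in L$ is $2w(s)$ if $s$ is strong, and $w(s)$ if $s$ is
weak. If we count strong intervals twice, every point in
Lemma~\ref{lem:contract} is covered at least twice. This gives:

\begin{corollary}\label{cor:load}
If $\diam(S)\leq D$ and $L$ is admissible, then the total load of $L$ is at
least~$2\rho$. In particular, $|L|\geq 2$.
\end{corollary}

A set $S$ consisting of one shortcut is admissible for every $D<\pi$, so
$\diam(1)=\pi$.

\section{At most five shortcuts}

For $1\leq k\leq 5$, define $a_k\in[0,2)$ and $t_k$ by
\[
t_k=\delta(a_k),\qquad a_k+t_k=\frac{k-1}{k}\,\pi .
\]
Table~\ref{tab:opt} lists these numbers. Since $t_1=0$, it shows that
\begin{equation}\label{eq:gap}
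t_k-t_{k-1}\geq t_2\qquad\text{for }2\leq k\leq5 .
\end{equation}
This suggests contracting under the shortcuts that are shorter than~$a_2$,
because each of them adds less than $t_2$ to~$\Delta$.

\begin{table}[hbt]
\centering
\begin{tabular}{c|ccccc}
$k$ & 1 & 2 & 3 & 4 & 5\\ \hline
$a_k$ & 0 & 1.4782 & 1.8435 & 1.9619 & 1.9969\\
$t_k$ & 0 & 0.0926 & 0.2509 & 0.3943 & 0.5164\\
$\pi-t_k$ & 3.1416 & 3.0490 & 2.8907 & 2.7473 & 2.6252
\end{tabular}
\caption{Optimal lengths and diameters.}
\label{tab:opt}
\end{table}

\begin{theorem}\label{thm:five}
For $2\leq k\leq5$ we have $\diam(k)=\pi-t_k$. A set of $k$ shortcuts attains
this value if and only if all of them have length $a_k$ and their centers are
evenly spaced modulo~$\pi$.
\end{theorem}
\begin{proof}
For $D=\pi-t_k$, a shortcut of length $a_k$ has width $\pi/k$ and satisfies
$|s|+\delta(s)\leq 4\pi/5<D$. By Corollary~\ref{cor:upper}, the sets described
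have diameter at most $\pi-t_k$.

Conversely, let $|S|=k$ and $\diam(S)\leq\pi-t_k$. Put
$D:=\max(\diam(S),2.6)$, so that $t\geq t_k$. Let $L$ consist of the shortcuts
of length at least $a_2$, or of one arbitrary shortcut if there are none. With
$m:=|L|$, inequality~\eqref{eq:gap} gives
\begin{equation}\label{eq:tau}
\tau\;\geq\; t_k-(k-m)\,t_2\;\geq\; t_m ,
\end{equation}
and the first inequality is strict unless $m=k$ and $t=t_k$. In particular,
$\tau>0$.

We check that $L$ is admissible. This is clear if $m=1$, and also if
$k\geq3$, since then $D<2a_2$. If $k=m=2$, both shortcuts span arcs of length
between $a_2+2t_2=\pi-a_2$ and~$\pi$. A path of length at most $D$ through
both has at most $e:=D-2a_2$ left for moving along~$C$. If it takes the two
shortcuts in the same rotational sense, it turns by an angle between
$2(\pi-a_2)-e=2\pi-D$ and $2\pi+e$. Otherwise it turns by at most $a_2+e$. In
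both cases its ends satisfy $d(p,q)\leq D$, as required.

Corollary~\ref{cor:load} now gives $m\geq2$, so all shortcuts in $L$ have
length at least~$a_2$. A strong shortcut has length at least $a_m$
by~\eqref{eq:tau}, and hence load at most $2(D-a_m)$. A weak shortcut has load
at most $D-a_2$, and $D-a_2<2(D-2)<2(D-a_m)$ because $D\geq2.6>4-a_2$.
Corollary~\ref{cor:load} therefore yields
\[
\rho\;\leq\; m(D-a_m)\;=\;m(\rho-\tau-a_m)\;\leq\; m(\rho-t_m-a_m)
\;=\;m\rho-(m-1)\pi\;\leq\;\rho .
\]
So equality holds throughout. From $\tau=t_m$ we get $m=k$ and $t=t_k$, that
is, $\diam(S)=\pi-t_k$. Moreover, every shortcut is strong and has
length~$a_k$. By Lemma~\ref{lem:contract}, the $k$ windows of length $\pi/k$
cover a circle of length $\pi$, so their midpoints are evenly spaced on it.
\end{proof}

The optimum is thus unique up to rotation and up to reflecting individual
shortcuts through the origin. The uniqueness ``up to rotation''
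in~\cite[Theorem~13]{bae} has to be read in this sense. For $k=3$, for
example, the centers $0,\pi/3,2\pi/3$ and the centers $0,2\pi/3,4\pi/3$ both
give optimal sets.

\section{Six or seven shortcuts}

Let $D_0:=\pi/2+1=\pi-\delta(2)$.

\begin{theorem}\label{thm:seven}
We have $\diam(6)=\diam(7)=D_0$.
\end{theorem}

For $D=D_0$, a shortcut of length $2$ has $\delta(s)=t$, satisfies
$|s|+\delta(s)=D$, and has width $\pi/2-1>\pi/6$. By
Corollary~\ref{cor:upper}, six such shortcuts with centers evenly spaced
modulo $\pi$ achieve diameter at most~$D_0$.

For the lower bound, suppose that $|S|=7$ and $D:=\diam(S)<D_0$. Then
$D<2.571$ and $t>\delta(2)>0.5707$. We first show that six shortcuts have
length close to~$2$, and then that the seventh cannot finish the job.

\subsection{Six shortcuts are nearly diameters}

\begin{lemma}\label{lem:six}
Six of the shortcuts in $S$ are longer than $1.994$.
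\end{lemma}
\begin{proof}
Let $L$ consist of the shortcuts of length at least $1.38$, and let $m:=|L|$.
We have $\Delta\leq 0.0715\,(7-m)$, so $\tau>0$. As $2\cdot1.38>D$, the set
$L$ is admissible. All its members have width less than $1.191$ and less
than~$D/2$. The bound on $\Delta$ and the values in Appendix~\ref{sec:calc}
give the following estimates.
\begin{center}
\begin{tabular}{c|cc|cc}
 & & & \multicolumn{2}{c}{strong shortcuts}\\
$m$ & $\rho>$ & $\tau>$ & length $>$ & width $<$\\ \hline
$3,4$ & 2.855 & 0.284 & 1.880 & 0.691\\
$5$ & 2.998 & 0.427 & 1.975 & 0.596\\
$6,7$ & 3.070 & 0.499 & 1.994 & 0.577
\end{tabular}
\end{center}
For $m\leq2$ the total load is less than $2D$. For $m\in\{3,4\}$ it is less
than $4\cdot1.382=5.528$, and for $m=5$ it is less than $5\cdot1.192=5.96$.
Each of these is below $2\rho$, so Corollary~\ref{cor:load} gives $m\geq6$. It
now suffices to show that all shortcuts in $L$ are strong.

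Suppose not, and let $s_0$ be a shortest member of $L$; it is weak. Call
$s\in L$ \emph{heavy} if $\delta(s)\geq\tau/2$. A heavy shortcut is longer
than $1.84$, so its width is less than $0.731$. In Lemma~\ref{lem:contract},
every point is covered by a heavy shortcut other than~$s_0$: take the strong
shortcut, or the longer of the two weak ones, breaking a tie against~$s_0$.
Since $4\cdot0.731<\rho$, at least five members of $L\setminus\{s_0\}$ are
heavy.

If $m=7$, then $\tau=t>\delta(2)$ and all shortcuts are weak. The total load
is less than
\[
5\cdot0.731+2\cdot1.191=6.037<2\rho .
\]
If $m=6$, the five members of $L\setminus\{s_0\}$ are heavy and cover the
circle of length~$\rho$. At most three of them are strong, because
$4\cdot0.577+0.731<\rho$. The total load is less than
\[
3\cdot(2\cdot0.577)+2\cdot0.731+1.191=6.115<2\rho .
\]
Both cases contradict Corollary~\ref{cor:load}.
\end{proof}

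\subsection{Seven arcs for six shortcuts}\label{sec:pigeon}

We return to the circle~$C$. Call the six shortcuts of Lemma~\ref{lem:six}
\emph{long}; their widths are less than $0.577$. Rotate $S$ so that the
remaining shortcut $s_1$ has center $0$ and endpoints $\pm b$, where
$0<b\leq\pi/2$. Then $|s_1|=2\sin b\geq b$. Let $g:=(2\pi-D_0)/6>0.618$, and
consider the seven arcs
\[
A_j:=[\,jg,\;jg+D_0\,],\qquad j=0,1,\dots,6 .
\]
Every end of these arcs either is the point $0$ or has distance at least $g$
from it. Let $\gamma_j$ be a shortest path between the ends of~$A_j$. Since
$D<D_0<\pi$, it uses at least one shortcut, and it has room for at most one
long shortcut.

We claim that $\gamma_j$ cannot use both $s_1$ and a long shortcut~$s$.
Otherwise, starting from a suitable end $x$ of $A_j$, it follows $C$ to an
endpoint of $s_1$, say $b$, and crosses to $-b$ before it uses~$s$. This
initial part has length at most $w(s)<g$. It also has length at least
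\[
d(x,b)+|s_1|\;\geq\; d(x,0)-b+|s_1|\;\geq\; d(x,0).
\]
Hence $x=0$. But then following $C$ from $0$ directly to $-b$ is shorter,
which proves the claim.

So $\gamma_j$ uses exactly one shortcut $s$, and $s$ serves $A_j$ or the
complementary arc. The latter is too long, since its length is
$D_0+2\delta(2)>D+2\delta(s)$. The midpoint of each $A_j$ thus lies in some
window. These seven midpoints have distance at least $D_0/2$ from $0$, so none
lies in $W(s_1)$. Their mutual distances are at least $g$, so the window of a
long shortcut contains at most one of them. As there are only six long
shortcuts, this is a contradiction, and Theorem~\ref{thm:seven} is
proved.\qed

\section{An eighth shortcut helps}

We verify the construction of~\cite[Section~5]{bae} with rounded lengths. Let
$D=2.56$, so $t<0.582$. Take six shortcuts of length $1.99988$ with centers
$\pi/12,3\pi/12,\dots,11\pi/12$, and two of length $0.989$ with centers
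$5\pi/4$ and $7\pi/4$. The widths exceed $\pi/6$ and $\pi/2$, respectively, so
the first six windows cover $[0,\pi]$ and the last two cover $[\pi,2\pi]$. All
eight shortcuts satisfy $|s|+\delta(s)\leq D$, and
$\delta(1.99988)+\delta(0.989)>0.582$. Corollary~\ref{cor:upper} gives
$\diam(8)\leq2.56<\diam(7)$.

\section{Many shortcuts}

The proof below follows the plan of~\cite[Section~6]{bae}.

\begin{theorem}
As $\eps\to0$, the least number of shortcuts that gives diameter at most
$2+\eps$ is $\Theta(\eps^{-3/2})$. Consequently,
$\diam(k)=2+\Theta(k^{-2/3})$.
\end{theorem}
\begin{proof}
Let $\eps\leq0.01$ and $D=2+\eps$. For each integer $i$ with
$0\leq i\eps\leq\pi-2$, a shortcut spanning an arc of length $\pi-i\eps$ has
width
\[
w_i=2+\eps-2\cos(i\eps/2)\;\geq\;\eps+(i\eps)^2/5 .
\]
Take $\lceil2\pi/w_i\rceil\leq4\pi/w_i$ such shortcuts whose windows
cover~$C$. They serve all arcs whose length is within $\eps$ of $\pi-i\eps$.
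So every arc with length in $(D,\pi]$ is served, and the number of shortcuts
is at most
\[
\frac{4\pi}{\eps}\sum_{i\geq0}\frac1{1+\eps i^2/5}=O(\eps^{-3/2}).
\]

For the lower bound, consider the pairs with $d(p,q)\geq\pi-\sqrt\eps$. They
form a set of measure $4\pi\sqrt\eps$ in $C\times C$, and their Euclidean
distance satisfies $|pq|^2\geq4-\eps$. Let $r\in C\setminus\{p,q\}$ lie on a
path of length at most $2+\eps$ from $p$ to~$q$, and put $x=|pr|$ and
$y=|rq|$. The angle $prq$ is within $\sqrt\eps/2$ of a right angle, so
\[
4-\eps\;\leq\;|pq|^2\;\leq\; x^2+y^2+xy\;\leq\;(2+\eps)^2-xy .
\]
As $\max(x,y)\geq|pq|/2>0.99$, we obtain $\min(x,y)<6\eps$. The path must
therefore use a shortcut with one end within $6\eps$ of $p$ and the other
within $6\eps$ of~$q$. A given shortcut has this property for a set of pairs
of measure $O(\eps^2)$, so $\Omega(\eps^{-3/2})$ shortcuts are needed.
\end{proof}

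\section{Conclusions}

After contraction, the exact bounds for up to seven shortcuts come from
comparing lengths of intervals. The position of a contracted shortcut matters
only once, in Section~\ref{sec:pigeon}. Lemma~\ref{lem:contract} holds for any
number of shortcuts, so it may also be useful for determining $\diam(8)$. We
have not settled that case, nor the question of Bae et al.\ whether combining
shortcuts ever lowers the optimal diameter.

\appendix
\section{Appendix: Values of $\delta$}\label{sec:calc}

The values of $\delta(a)=\arcsin(a/2)-a/2$ used above, rounded to five
decimals, are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$a$ & 0.989 & 1.38 & 1.84 & 1.88 & 1.975 & 1.994 & 1.99988 & 2\\ \hline
$\delta(a)$ & 0.02276 & 0.07149 & 0.24808 & 0.28263 & 0.42502 & 0.49632 &
0.55990 & 0.57080
\end{tabular}
\end{center}
To reproduce Table~\ref{tab:opt}, solve $x+\sin x=(k-1)\pi/k$ for
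$x\in[0,\pi/2]$. Then $a_k=2\sin x$ and $t_k=x-\sin x$.

\end{document}
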